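\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\op}{\operatorname{op}\nolimits}
\newcommand{\modu}{\operatorname{mod}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}
\title{Rigid objects in higher cluster categories, one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short module theoretic proof of the basic theorem on the $m$-cluster category of a hereditary algebra with $n$ simple modules: the maximal $m$-rigid objects are the $m$-rigid objects with $n$ summands, they are $m$-cluster tilting, and an $m$-rigid object with $n-1$ summands has exactly $m+1$ complements. The complements are counted degree by degree, using a sequence of signs which changes at most once. We also deduce that $m$-cluster tilted algebras are closed under factoring out a vertex.
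\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$, an integer $m\geq 1$, and a finite dimensional hereditary $k$-algebra $H$ whose Grothendieck group has rank $n$. The \emph{$m$-cluster category} $\cC=\cC^m_H$ is the orbit category of $\cD=D^b(H)$ under $G=\tau^{-1}[m]$, see \cite{K}. For $m=1$ it is the cluster category of \cite{BMRRT}.

Write $|T|$ for the number of isomorphism classes of indecomposable summands of an object $T$. We call $T\in\cC$ \emph{$m$-rigid} when $\Ext^i_{\cC}(T,T)=0$ for $1\leq i\leq m$. An $m$-rigid object $T$ is \emph{maximal} if $T\oplus X$ is $m$-rigid only for $X\in\add T$. It is \emph{$m$-cluster tilting} if the vanishing of $\Ext^i_{\cC}(T,X)$ for $1\leq i\leq m$ already forces $X\in\add T$. Wr{\aa}lsen \cite{W}, and independently Zhou and Zhu \cite{ZZ}, proved that both conditions are equivalent to $|T|=n$, and that an $m$-rigid object with $|T|=n-1$ can be completed in exactly $m+1$ ways. Our purpose is to give a simpler proof of these statements, which appear below as Theorems \ref{thm:max} and \ref{thm:comp}.

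The idea is to write $T=T_0\oplus T_1[1]\oplus\dots\oplus T_m[m]$ with modules $T_j$, and to treat each degree separately. To add a summand in degree $j<m$ is to enlarge the rigid module $T_j$ inside a perpendicular category $\cA_j$. Bongartz's lemma in $\cA_0$ then shows at once that a maximal $T$ has $n$ summands. If $|T|=n-1$, there is up to a scalar only one linear form on $K_0(H)$ which kills the summands of $T$. Evaluating it on certain modules $E_0,\dots,E_m$ gives $m+1$ signs. Each degree $j<m$ contains one complement, and a second one exactly when the sign changes from $E_j$ to $E_{j+1}$. The sign changes at most once, and there is a complement in degree $m$ exactly when it never changes. So the total is $m+1$.

Section 1 recalls the classical facts about modules that we need, and translates $m$-rigidity into the language of modules. Section 2 contains two lemmas on signs. In Section 3 we prove the two theorems. For completeness we then derive the remaining result of \cite{W}, on factor algebras, which plays no part in their proofs.

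The Dynkin case of the two theorems is due to Thomas \cite{T}, and Zhu \cite{Z} counted the summands of $m$-cluster tilting objects. The proof in \cite{W} changes $H$ by APR-tilts, localises $\cD$ at a summand, lifts objects back from the localisation, and inducts on $n$. The proof in \cite{ZZ} mutates $T$ into a tilting module and compares the exchange triangles with those of Iyama and Yoshino \cite{IY} by a case analysis. Reduction at a summand also underlies Igusa's bijection \cite{Ig}, from which the number of complements can be read off, and the completion of presilting objects by Dai and Fu \cite{DF}, which rests on \cite{AI}. Our proofs of Theorems \ref{thm:max} and \ref{thm:comp} need no localisation, lifting or mutation, and do not use the triangulated structure of $\cC$.

The closest earlier work is that of Buan, Reiten and Thomas \cite[Section 2]{BRT}. Our Section 1 is essentially their description of presilting objects by modules, together with \cite[Lemma 1.1]{W}. They count the summands of a maximal presilting object of $\cD$ by adding a term in a new top degree, and quote \cite{W,ZZ} for $\cC$. Our count of summands is a variant of theirs which stays in the fundamental domain. Lemma \ref{lem:two} is a form of the theorem of Happel and Unger \cite{HU} (see also \cite{RS}), which was used for $m=1$ in \cite{BMRRT}; we include a proof. What we believe to be new is the count of complements by a monotone sequence of signs.

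\section{$m$-rigid objects as chains of rigid modules}

In this section we attach to an $m$-rigid object the subcategories of $\modu H$ in which the proofs take place. We begin with the classical background.

Let $\Lambda$ be a finite dimensional hereditary $k$-algebra of \emph{rank} $r$, that is, with $r$ simple modules. The Euler form on $K_0(\Lambda)$ is
\[\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y).\]
A module $X$ is \emph{rigid} if $\Ext^1(X,X)=0$, and \emph{sincere} if every simple module is a composition factor of it. Let $X^\perp$ consist of the modules $Y$ with $\Hom(X,Y)=0=\Ext^1(X,Y)$, and define ${}^\perp X$ dually. An \emph{exceptional sequence} is a sequence $X_1,\dots,X_s$ of indecomposable rigid modules with $X_a\in X_b^\perp$ for $a<b$. Besides Auslander--Reiten duality, we use three facts.

\begin{itemize}
\item[(F1)] \cite[4.1, 4.2]{HR} An indecomposable rigid module has endomorphism ring $k$. The indecomposable summands of a basic rigid module can be ordered into an exceptional sequence.
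\item[(F2)] \cite{GL,S,CB} If $X$ is the sum of an exceptional sequence of length $s$, then $X^\perp$ and ${}^\perp X$ are each equivalent to the module category of a hereditary algebra of rank $r-s$. Their inclusions into $\modu\Lambda$ are exact and preserve $\Ext^1$.
\item[(F3)] \cite{B,HR} If $X$ is rigid, there is an exact sequence $0\to\Lambda\to B\to X'\to 0$ with $X'\in\add X$, such that $X\oplus B$ is rigid and $|X\oplus B|=r$. If $X$ is rigid and $|X|=r$, that is, $X$ is tilting, then $\Ext^1(X,Y)=0=\Ext^1(Y,X)$ implies $Y\in\add X$.
\end{itemize}

We treat the subcategories in (F2) as module categories, each with its own rank and simple objects. The terms of an exceptional sequence are linearly independent in $K_0(\Lambda)$, because their matrix of Euler products is unitriangular.

Let $\cD^+$ consist of the objects $\bigoplus_{j\geq0}X_j[j]$ of $\cD$ with $X_j\in\modu H$. It is closed under extensions and under $\tau^{-1}$, so $G\cD^+\subseteq\cD^+[m]$. Let $\cD_G$ consist of the objects $\bigoplus_{j=0}^mX_j[j]$ with $X_m$ projective. This is the usual fundamental domain for $G$ (see \cite{BMRRT,Z}), and we identify the objects of $\cC$ with those of $\cD_G$. As $H$ is hereditary,
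\begin{equation}\label{eq:dom}
\cD_G=\{X\in\cD^+\mid \Hom_{\cD}(X,\cD^+[m+1])=0\}.
\end{equation}

\begin{lemma}\label{lem:ext}
Let $X,Y\in\cD_G$.
\begin{itemize}
\item[(a)] $\Hom_{\cC}(X,Y)=\Hom_{\cD}(X,Y)\oplus\Hom_{\cD}(X,GY)$.
\item[(b)] $\Ext^i_{\cC}(X,Y)=0$ for $1\leq i\leq m$ if and only if $\Hom_{\cD}(X,Y[i])=0=\Hom_{\cD}(Y,X[i])$ for all $i>0$.
\item[(c)] If $X=A[a]$ and $Y=B[b]$ for modules $A$ and $B$, the condition in {\rm(b)} means $B\in A^\perp$ when $a>b$, and $\Ext^1(A,B)=0=\Ext^1(B,A)$ when $a=b$.
\end{itemize}
\end{lemma}

\begin{proof}
By definition $\Hom_{\cC}(X,Y[i])=\bigoplus_{t\in\mathbb Z}\Hom_{\cD}(X,G^tY[i])$. Since $G=\nu^{-1}[m+1]$ for the Serre functor $\nu=\tau[1]$, the term with $t=-u<0$ is dual to $\Hom_{\cD}(Y,G^{u-1}X[m+1-i])$. Now apply \eqref{eq:dom}. For $i=0$ only $t=0,1$ can contribute, which is (a). For $1\leq i\leq m$ only $t=0,-1$ can contribute, so
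\[\Ext^i_{\cC}(X,Y)\simeq\Hom_{\cD}(X,Y[i])\oplus D\Hom_{\cD}(Y,X[m+1-i]).\]
This gives (b), since the spaces in (b) with $i>m$ vanish by \eqref{eq:dom}. Part (c) follows from $\Hom_{\cD}(A[a],B[b+i])=\Ext^{b+i-a}(A,B)$ and the vanishing of $\Ext^{\geq2}$.
\end{proof}

\begin{definition}
Let $T=\bigoplus_{j=0}^mT_j[j]\in\cD_G$ be basic and $m$-rigid. Write $T_{<j}$ and $T_{\geq j}$ for the sums of the modules $T_i$ with $i<j$ and $i\geq j$. We put
\[\cW_j=(T_{\geq j})^\perp\quad(0\leq j\leq m+1),\qquad \cA_j=\cW_{j+1}\cap{}^\perp(T_{<j})\quad(0\leq j\leq m).\]
Thus $\cW_0\subseteq\cW_1\subseteq\dots\subseteq\cW_{m+1}=\modu H$.
\end{definition}

By Lemma \ref{lem:ext}, each $T_j$ is rigid and $T_i\in T_j^\perp$ for $i<j$. So $T_{<j}\in\cW_j$ and $T_j\in\cA_j$. Ordering each $T_j$ by (F1), the summands of $T_0,T_1,\dots,T_m$ form an exceptional sequence. Applying (F2), first in $\modu H$ and then in $\cW_{j+1}$, we get
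\begin{equation}\label{eq:rank}
\operatorname{rank}\cW_j=n-|T|+|T_{<j}|,\qquad \operatorname{rank}\cA_j=n-|T|+|T_j|.
\end{equation}

\begin{lemma}\label{lem:layer}
Let $Y$ be a module with $Y[j]\in\cD_G$. Then $\Ext^i_{\cC}(T,Y[j])=0$ for $1\leq i\leq m$ if and only if $Y\in\cA_j$ and $\Ext^1(T_j,Y)=0=\Ext^1(Y,T_j)$. Moreover, $T\oplus Y[j]$ is $m$-rigid if and only if $Y\in\cA_j$ and $T_j\oplus Y$ is rigid.
\end{lemma}

\begin{proof}
The condition in Lemma \ref{lem:ext}(b) is symmetric. Apply Lemma \ref{lem:ext}(c) to $Y[j]$ and each $T_i[i]$, and for the last claim also to $Y[j]$ and itself.
\end{proof}

\section{Counting complements of modules by signs}

This section concerns modules only. Let $\Lambda$ be hereditary of rank $r\geq1$, and let $X$ be the sum of an exceptional sequence of length $r-1$. By (F2),
\[X^\perp=\add E\qquad\text{and}\qquad{}^\perp X=\add E'\]
for indecomposable rigid modules $E$ and $E'$. Let $f\colon K_0(\Lambda)\to\mathbb Z$ be a nonzero linear form which vanishes on the summands of $X$.

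\begin{lemma}\label{lem:sign}
We have $f=f(E)\langle-,E\rangle=f(E')\langle E',-\rangle$, so $f(E)$ and $f(E')$ are nonzero. They have the same sign if and only if $X$ is not sincere, and in that case $f$ does not take both signs on modules.
\end{lemma}

\begin{proof}
The summands of $X$ span a hyperplane in $K_0(\Lambda)\otimes\mathbb Q$, so all nonzero forms vanishing on them are proportional. Two such forms are $\langle-,E\rangle$ and $\langle E',-\rangle$, and $\langle E,E\rangle=1=\langle E',E'\rangle$. This gives the formulas.

If a simple module $S$ is not a composition factor of $X$, the multiplicity of $S$ is another such form. Hence $f$ does not take both signs on modules.

If $X$ is sincere, then $E$ is not injective, because $\Hom(X,E)=0$. The Auslander--Reiten formulas
\[\Hom(\tau^{-1}E,-)\simeq D\Ext^1(-,E),\qquad \Ext^1(\tau^{-1}E,-)\simeq D\Hom(-,E)\]
show that $E'\simeq\tau^{-1}E$ and $\langle E',E\rangle=-1$. Hence $f(E')=-f(E)$.
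\end{proof}

When $X$ is rigid, a \emph{complement} of $X$ is an indecomposable module $Y\notin\add X$ such that $X\oplus Y$ is rigid. Complements are always counted up to isomorphism.

\begin{lemma}\label{lem:two}
Suppose $X$ is rigid. Then $X$ has exactly one complement if $f(E)$ and $f(E')$ have the same sign, and exactly two otherwise.
\end{lemma}

\begin{proof}
If $Y$ is a complement, the summands of $X\oplus Y$ form a basis of $K_0(\Lambda)\otimes\mathbb Q$, so $f(Y)\neq0$. By Lemma \ref{lem:sign}, $f(Y)$ has the sign of $f(E)$ or of $f(E')$. It is therefore enough to show that each of these signs is taken by exactly one complement. By duality we need only treat $f(E)$. So we show that exactly one complement satisfies $\langle Y,E\rangle>0$.

The sequence in (F3) gives $\langle B,E\rangle=\langle\Lambda,E\rangle=\dim E>0$. Some indecomposable summand $Y$ of $B$ thus has $\langle Y,E\rangle>0$. It is not in $\add X$, so it is a complement.

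For uniqueness we use the usual trace argument, recalling that $\Ext^1$ is right exact. Let $Y$ be a complement with $\langle Y,E\rangle>0$, and let $tY$ be the sum of the images of all maps $X\to Y$. Then $\Ext^1(X,tY)=0$, so every map $X\to Y/tY$ lifts to $Y$ and is therefore zero. Also $\Ext^1(X,Y/tY)=0$, so $Y/tY\in X^\perp=\add E$. There is a nonzero map $Y\to E$, and it kills $tY$, so $Y/tY\neq0$. Thus $E$ is a quotient of $Y$, and $\Ext^1(Y,E)=0$.

If $Y'$ is another such complement, then $\Ext^1(Y',-)$ vanishes on $X$ and on $E$. It then vanishes on $tY$ and on $Y/tY$, and hence on $Y$. By symmetry $X\oplus Y\oplus Y'$ is rigid. It has at most $r$ nonisomorphic summands, so $Y\simeq Y'$.
\end{proof}

\section{Main results}

We keep the notation $T_j$, $\cW_j$ and $\cA_j$ of Section 1. The first theorem comes from the rank formula \eqref{eq:rank}.

\begin{theorem}\label{thm:max}
The following are equivalent for a basic $m$-rigid object $T$ in $\cC^m_H$.
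\begin{itemize}
\item[(a)] $T$ is maximal $m$-rigid.
\item[(b)] $|T|=n$.
\item[(c)] $T$ is $m$-cluster tilting.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). By Lemma \ref{lem:layer}, any $Y\in\cA_0$ with $T_0\oplus Y$ rigid lies in $\add T_0$. So $|T_0|=\operatorname{rank}\cA_0$ by (F3), and \eqref{eq:rank} gives $|T|=n$.

Assume (b). By \eqref{eq:rank}, each $T_j$ is a tilting object of $\cA_j$. Let $Y[j]\in\cD_G$ satisfy $\Ext^i_{\cC}(T,Y[j])=0$ for $1\leq i\leq m$. Then $Y\in\add T_j$ by Lemma \ref{lem:layer} and (F3). This proves (c).

Finally, (c) implies (a) by definition.
\end{proof}

If $T$ is $m$-rigid with $|T|=n-1$, a \emph{complement} of $T$ is an indecomposable $X\notin\add T$ such that $T\oplus X$ is $m$-rigid. By Theorem \ref{thm:max}, $T\oplus X$ is then maximal.

\begin{theorem}\label{thm:comp}
A basic $m$-rigid object $T$ in $\cC^m_H$ with $|T|=n-1$ has exactly $m+1$ complements.
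\end{theorem}

\begin{proof}
For $0\leq j\leq m$, the category $\cW_j$ has rank $|T_{<j}|+1$ by \eqref{eq:rank}. So by (F2)
\[\cW_j\cap{}^\perp(T_{<j})=\add E_j\]
for an indecomposable module $E_j$. In particular $\cW_0=\add E_0$. The form $f=\langle-,E_0\rangle$ vanishes on the summands of all the $T_i$, and $f(E_0)=1$. Let $\varepsilon_j$ be the sign of $f(E_j)$.

\emph{The signs.} Inside $\cW_j$, the right and left perpendicular categories of $T_{<j}$ are $\add E_0$ and $\add E_j$. Apply Lemma \ref{lem:sign} to $T_{<j}$ in $\cW_j$, with the restriction of $f$. It shows that $f(E_j)\neq0$, and that $\varepsilon_j=+$ if and only if $T_{<j}$ is not sincere in $\cW_j$. In that case $f\geq0$ on all of $\cW_j$, which contains $E_0,\dots,E_j$. Hence $\varepsilon_j=+$ implies $\varepsilon_0=\dots=\varepsilon_j=+$. So the sequence $\varepsilon_0,\dots,\varepsilon_m$ starts with $+$ and changes sign at most once.

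\emph{Degrees $j<m$.} By Lemma \ref{lem:layer}, the complements of $T$ in degree $j$ are the objects $Y[j]$ with $Y$ a complement of $T_j$ in $\cA_j$. This category has rank $|T_j|+1$. Inside it, the right and left perpendicular categories of $T_j$ are $\add E_j$ and $\add E_{j+1}$. By Lemma \ref{lem:two}, there is one complement in degree $j$ if $\varepsilon_j=\varepsilon_{j+1}$, and there are two otherwise. So the degrees below $m$ contain $m$ complements in all if $\varepsilon_m=+$, and $m+1$ if $\varepsilon_m=-$.

\emph{Degree $m$.} By Lemma \ref{lem:layer}, the complements here are the objects $P[m]$ with $P$ indecomposable projective, $P\notin\add T_m$ and $\Hom(P,T_{<m})=0$. Since $T_m$ is projective, $\cW_m$ consists of the modules with no composition factor in the top of $T_m$. Taking the top of $P$ therefore matches these complements with the simple objects of $\cW_m$ which are not composition factors of $T_{<m}$. There is at most one such simple object, because the summands of $T_{<m}$ span a hyperplane in $K_0(\cW_m)\otimes\mathbb Q$. There is one exactly when $T_{<m}$ is not sincere in $\cW_m$, that is, when $\varepsilon_m=+$.

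For either value of $\varepsilon_m$ the total is $m+1$.
\end{proof}

\begin{example}
Let $H$ be of type $A_2$, with almost split sequence $0\to S\to P\to I\to0$. Take $m=2$ and $T=P[1]$. Then $(E_0,E_1,E_2)=(S,S,I)$, with signs $(+,+,-)$. The complements are $S$ in degree $0$, and $S[1]$ and $I[1]$ in degree $1$.
\end{example}

This completes the proof of the main statements. We end by deriving the theorem of \cite{W} on factor algebras, due to \cite{BMR} for $m=1$. Here we use the same functor as those papers, but Theorem \ref{thm:max} lets us obtain maximality by counting.

Let $M=N[s]\in\cD_G$, where $N$ is an indecomposable rigid module. By (F2), $N^\perp\simeq\modu H'$ with $H'$ hereditary of rank $n-1$. We identify $D^b(H')$ with the subcategory $\cD'\subseteq\cD$ of sums of shifts of modules in $N^\perp$, and write $G'$ and $\cC'$ for the analogues of $G$ and $\cC$. For $Z\in\cD$, complete the evaluation map to a triangle
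\[V_Z=\bigoplus_{i\in\mathbb Z}\Hom_{\cD}(M[i],Z)\otimes_kM[i]\longrightarrow Z\overset{\eta}{\longrightarrow}LZ\longrightarrow V_Z[1].\]
The first map becomes bijective under every $\Hom_{\cD}(M[i],-)$, so $LZ\in\cD'$. Since no shift of $V_Z$ has a nonzero map to $\cD'$, this defines a left adjoint $L$ of the inclusion $\cD'\subseteq\cD$, with unit $\eta$ and $LM=0$. For $Y,Z\in\cD'$, Serre duality in $\cD$ and in $\cD'$ gives
\[\Hom(LGY,Z)\simeq\Hom(GY,Z)\simeq D\Hom(Z,Y[m+1])\simeq\Hom(G'Y,Z).\]
Hence $LG\simeq G'$ naturally on $\cD'$. The next lemma is a standard step in silting reduction; compare \cite{IYa,DFP}.

\begin{lemma}\label{lem:L}
Suppose $\Hom_{\cD}(X,M[i])=0=\Hom_{\cD}(M,Z[i])$ for all $i>0$. Then $V_Z$ is a sum of objects $M[i]$ with $i\geq0$, and $L\colon\Hom(X,Z[i])\to\Hom(LX,LZ[i])$ is onto for $i\geq0$. For $i=0$, its kernel consists of the maps factoring through $\add M$.
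\end{lemma}

\begin{proof}
The first claim is clear. Consequently $\Hom(X,V_Z[i+1])=0$ for $i\geq0$, and every map $X\to V_Z$ factors through $\add M$. Apply $\Hom(X,-)$ to the triangle and use $\Hom(X,LZ[i])\simeq\Hom(LX,LZ[i])$.
\end{proof}

\begin{theorem}
Let $T$ be a basic maximal $m$-rigid object in $\cC^m_H$ and let $\Gamma=\End_{\cC}(T)^{\op}$. Let $e\in\Gamma$ be the idempotent of an indecomposable summand $M$ of $T$. Then $T'=LT$ is maximal $m$-rigid in $\cC^m_{H'}$, and $\Gamma/\Gamma e\Gamma\simeq\End_{\cC'}(T')^{\op}$. In particular, $\Gamma/\Gamma e\Gamma$ is an $m$-cluster tilted algebra.
\end{theorem}

\begin{proof}
Lemma \ref{lem:L} applies with $X=Z=T$. So $V=V_T$ lies in $\cD^+$, and hence so does $T'$. By adjunction and \eqref{eq:dom}, $T'$ lies in the fundamental domain of $G'$. The lemma also gives $\Hom(T',T'[i])=0$ for $i>0$, and $\End_{\cD'}(T')\simeq\End_{\cD}(T)/(e)$. Thus $T'$ is basic and $m$-rigid with $|T'|=n-1$. It is maximal by Theorem \ref{thm:max}.

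By Lemma \ref{lem:ext}(a), $\End_{\cC}(T)$ is the trivial extension of $\End_{\cD}(T)$ by the bimodule $\Hom_{\cD}(T,GT)$, and likewise for $T'$. Consider
\[\varphi\colon\Hom(T,GT)\xrightarrow{(G\eta)_*}\Hom(T,GT')\xrightarrow{\ L\ }\Hom(T',LGT')\simeq\Hom(T',G'T').\]
By naturality $\varphi$ respects the bimodule structures. So $(L,\varphi)$ is an algebra homomorphism $\End_{\cC}(T)\to\End_{\cC'}(T')$, and it kills $e$. It remains to show that $\varphi$ is onto and that its kernel lies in the ideal generated by $e$.

By \eqref{eq:dom} we have $\Hom(T,GV[1])=0$, and every map $T\to GV$ factors through $\add GM$. So $(G\eta)_*$ is onto, and the maps in its kernel factor through $\add GM$. Also $\Hom(M,GT'[i])=0$ for $i>0$ by \eqref{eq:dom}, so Lemma \ref{lem:L} applies with $X=T$ and $Z=GT'$. Hence $\varphi$ is onto.

If $\varphi(g)=0$, the same lemma gives $G\eta\circ g=\beta\alpha$ with $\alpha\colon T\to M^a$ and $\beta\colon M^a\to GT'$. As $\Hom(M,GV[1])=0$, the map $\beta$ lifts to $\beta'\colon M^a\to GT$. Then $g-\beta'\alpha$ is killed by $(G\eta)_*$, so it factors through $\add GM$. Since $GM\simeq M$ in $\cC$, the map $g$ factors through $\add M$ in $\cC$, as required.
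\end{proof}

\end{document}
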